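\documentclass{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{thmtools,thm-restate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[section]
\newtheorem{problem}{Problem}[section]
\newtheorem{Definition}{Definition}[section]

\title{The linkage problem for unions of two tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the parameterized complexity of the $k$-linkage problem for digraphs whose vertex set can be partitioned into $h$ semicomplete digraphs. Chudnovsky, Scott and Seymour gave an algorithm that is polynomial when $k$ and $h$ are fixed. Gomes, Lopes and Sau proved W[1]-hardness when $h$ may grow with $k$, which left the case of fixed $h$ undecided. We settle this case for every $h\geq 2$ by proving that the problem is W[1]-hard, with parameter $k$, for {\bf unions of two tournaments}. In particular it is W[1]-hard for digraphs of independence number 2. The result holds even if the arcs between the two tournaments form a matching and the directed pathwidth is at most one. Under the Exponential Time Hypothesis there is no algorithm with running time $f(k)n^{o(k/\log k)}$, and on these instances the exponent is best possible up to the logarithmic factor.

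We also prove that two problems which are fixed-parameter tractable for one tournament are W[1]-hard for unions of two: finding $k$ paths with congestion greater than $k/2$, and finding a subdivision of a given digraph.
\end{abstract}

\noindent{\bf Keywords:} Linkage problem; tournament; independence number; W[1]-hardness; congestion; subdivision

\section{Introduction}

Terms not defined here are used as in \cite{BG} for digraphs and as in \cite{Cygan} for parameterized complexity. All paths are directed. An instance of the {\bf $k$-linkage problem} consists of a digraph $D$ on $n$ vertices and pairs $(s_1,t_1),\ldots,(s_k,t_k)$ formed from $2k$ distinct vertices, called {\bf terminals}. The question is whether $D$ has a {\bf linkage} for these pairs, that is, vertex-disjoint paths $P_1,\ldots,P_k$ with $P_j$ going from $s_j$ to $t_j$.

For general digraphs the problem is NP-complete already for $k=2$ \cite{FHW}. On a class where it is polynomial for each fixed $k$, the next question is whether it is {\bf fixed-parameter tractable}, that is, solvable in time $f(k)n^{O(1)}$. A proof of W[1]-hardness excludes such an algorithm unless FPT${}={}$W[1]. Much of the work on these questions concerns acyclic digraphs and digraphs that are close to being {\bf semicomplete}, meaning that every two vertices are adjacent. The following results are the most relevant here.

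\begin{itemize}
\item[(A)] For acyclic digraphs the problem is polynomial for fixed $k$ \cite{FHW}. Slivkins \cite{Slivkins} showed that it is W[1]-hard.

\item[(B)] For semicomplete digraphs, polynomial algorithms were found by Bang-Jensen and Thomassen \cite{BT} for $k=2$ and by Chudnovsky, Scott and Seymour \cite{CSS1} for all fixed $k$.

\item[(C)] Let $\mathcal C_h$ be the class of digraphs whose vertex set can be partitioned into at most $h$ sets inducing semicomplete digraphs. Chudnovsky, Scott and Seymour \cite{CSS2} solved the problem on $\mathcal C_h$ in time $n^{O((hk)^5)}$, given the partition. They asked whether polynomial solvability extends to digraphs of bounded independence number. For arc-disjoint paths it does, by a theorem of Fradkin and Seymour \cite{FS}.

\item[(D)] Fomin and Pilipczuk \cite{FP} proved that, for semicomplete digraphs, it is fixed-parameter tractable to find $k$ arc-disjoint paths with prescribed ends, and also to find a subdivision of a given digraph.

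\item[(E)] Gomes, Lopes and Sau \cite{GLS} proved fixed-parameter tractability for semicomplete digraphs when each vertex may be used by $c>k/2$ of the paths.

\item[(F)] In the same paper they proved that the $k$-linkage problem on $\mathcal C_h$ is W[1]-hard with parameter $k+h$, even for digraphs of directed pathwidth two. They also extended this to paths with congestion.
\end{itemize}

The number of parts in the construction behind (F) grows with $k$. Thus (F) is compatible with an algorithm that runs in time $f(k)n^{g(h)}$ and so is fixed-parameter tractable on each class $\mathcal C_h$. The difficulty of proving lower bounds for digraphs of small independence number has also been pointed out, for path cover problems, in \cite{Fomin}. We show that no such algorithm exists unless FPT${}={}$W[1], and that two parts suffice.

\begin{Definition}
A digraph $D$ is a {\bf union of two tournaments} if $V(D)$ has a partition $W_0,W_1$ such that $D[W_0]$ and $D[W_1]$ are tournaments. An arc with one end in each of $W_0,W_1$ is a {\bf cross arc}.
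\end{Definition}

Our main result is the following. We write ETH for the Exponential Time Hypothesis, and $f$ always denotes a computable function.

\begin{restatable}{theorem}{ThmMain}\label{thm:main}
For unions of two tournaments, the $k$-linkage problem is W[1]-hard with parameter $k$, and it cannot be solved in time $f(k)n^{o(k/\log k)}$ unless ETH fails. This remains true if the cross arcs form a matching and the directed pathwidth is at most one.
\end{restatable}

A union of two tournaments belongs to $\mathcal C_2$ and has independence number at most 2. Hence we obtain the following.

\begin{corollary}
For every fixed $h\geq 2$, the $k$-linkage problem is W[1]-hard with parameter $k$, both on $\mathcal C_h$ and on digraphs of independence number at most $h$.
\end{corollary}

We obtain two further results from the same construction. In the {\bf $(k,c)$-linkage problem} we are given a digraph, an integer $c\geq1$ and a list of $k$ pairs of vertices, in which vertices and pairs may be repeated. We ask for one path for each pair, from its first vertex to its second, such that no vertex lies on more than $c$ of the paths. The next theorem shows that (E) does not extend from one part to two.

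\begin{restatable}{theorem}{ThmCongestion}\label{thm:congestion}
For unions of two tournaments with directed pathwidth at most one, the $(k,c)$-linkage problem is W[1]-hard with parameter $k$, and it cannot be solved in time $f(k)n^{o(k/\log k)}$ unless ETH fails. This holds for every fixed $c\geq1$. For every fixed $\varepsilon>0$ it also holds on the instances with $c\geq(1-\varepsilon)k$.
\end{restatable}

The result on subdivisions in (D) does not extend either.

\begin{restatable}{theorem}{ThmSubdivision}\label{thm:subdivision}
Given a digraph $F$ and a union $D$ of two tournaments, it is W[1]-hard, with parameter $|V(F)|$, to decide whether $D$ contains a subdivision of $F$.
\end{restatable}

Encoding a choice by the place where a path moves from one row of vertices to another is an idea of Slivkins \cite{Slivkins}. Turning the rows into tournaments and forcing them to be occupied outside one gap is due to Gomes, Lopes and Sau \cite{GLS}, as is the use of a long forced path to handle congestion. The obstacle to a bounded number of parts is that two rows in the same part must be completely joined, which creates many shortcuts. We overcome it by letting the rows alternate between two parts and placing the two terminals of every pair in different parts. Each path then needs a cross arc, and it is enough to control the cross arcs.

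Section~\ref{sec:prelim} introduces the problem from which we reduce and a lemma about orderings. Theorems \ref{thm:main}, \ref{thm:congestion} and \ref{thm:subdivision} are proved in Sections \ref{sec:main}, \ref{sec:congestion} and \ref{sec:subdivision}, respectively. Section~\ref{sec:remarks} discusses what remains open.

\section{Preliminaries}\label{sec:prelim}

We write $[p]=\{1,\ldots,p\}$. If $u$ precedes or equals $v$ on a path $P$, then $P[u,v]$ is the subpath from $u$ to $v$. Concatenation of paths is denoted by $\circ$.

\begin{Definition}
Let $v_1,\ldots,v_n$ be an ordering of the vertices of a digraph. An arc $v_iv_j$ is {\bf forward} if $i<j$ and {\bf backward} if $i>j$. The ordering is {\bf thin} if every backward arc has the form $v_{i+1}v_i$.
\end{Definition}

A digraph with a thin ordering has directed pathwidth at most one, as witnessed by the bags $\{v_i,v_{i+1}\}$.

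\begin{lemma}\label{lem:thin}
Let $v_1,\ldots,v_n$ be a thin ordering and let $i\leq j$. Every $(v_j,v_i)$-path contains all of $v_i,v_{i+1},\ldots,v_j$.
\end{lemma}

\begin{proof}
The path contains $v_j$. For $i\leq r<j$, consider its first vertex with index at most $r$. The preceding vertex has index greater than $r$, so the arc between them is backward. Since the ordering is thin, this arc is $v_{r+1}v_r$.
\end{proof}

An instance of {\bf Partitioned Subgraph Isomorphism} consists of a graph $H$ with vertex set $[p]$ and $m$ edges, a graph $G$, and a partition $V_1,\ldots,V_p$ of $V(G)$. A {\bf solution} is a choice of vertices $x_i\in V_i$, $i\in[p]$, such that $x_ix_j\in E(G)$ for all $ij\in E(H)$. We use the following theorem; see also \cite{PW} for this formulation.

\begin{theorem}[Marx \cite{Marx}]\label{thm:marx}
Partitioned Subgraph Isomorphism is W[1]-hard with parameter $m$. Unless ETH fails, it cannot be solved in time $f(m)|V(G)|^{o(m/\log m)}$.
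\end{theorem}

We may assume that every $V_i$ is nonempty and that $H$ has no isolated vertices, so that $p\leq 2m$. After deleting irrelevant edges, we may also assume that every edge of $G$ joins sets $V_i,V_j$ with $ij\in E(H)$. Then a choice of one vertex from each $V_i$ spans at most $m$ edges of $G$, and it is a solution exactly when it spans $m$ edges.

\section{Linkages in unions of two tournaments}\label{sec:main}

Fix an instance $(H,G,V_1,\ldots,V_p)$ as above. Order each $V_i$ linearly, and let $f_i$ and $\ell_i$ be its first and last elements. We construct a digraph $D$ and its terminal pairs as follows.

\medskip
\emph{Rows.} For each $i\in[p]$ and $r\in\{0,1,2,3\}$ we create a set $R_i^r$, called a {\bf row}. For every $x\in V_i$ it contains two vertices $a_x^r,b_x^r$, and one vertex $w_{x,e}^r$ for each edge $e$ of $G$ incident with $x$. Let $L_i^r$ be a path through all vertices of $R_i^r$ that treats the elements $x\in V_i$ in increasing order. For each $x$ it visits first $a_x^r$, then the vertices $w_{x,e}^r$ in any order, and then $b_x^r$. Thus $L_i^r$ starts at $a_{f_i}^r$ and ends at $b_{\ell_i}^r$. The only vertices of $D$ outside the rows are $\sigma_1,\ldots,\sigma_m$ and $\tau_1,\ldots,\tau_m$.

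\medskip
\emph{The ordering.} We order $V(D)$ as
\[
\sigma_1,\ldots,\sigma_m,\quad R_1^0,R_1^1,R_1^2,R_1^3,\quad\ldots,\quad R_p^0,R_p^1,R_p^2,R_p^3,\quad \tau_1,\ldots,\tau_m,
\]
where each row $R_i^r$ is listed in the \emph{reverse} of its order on $L_i^r$.

\medskip
\emph{Arcs inside the parts.} Let
\[
W_0=\{\tau_1,\ldots,\tau_m\}\cup\bigcup_{i\in[p]}(R_i^0\cup R_i^2),\qquad
W_1=\{\sigma_1,\ldots,\sigma_m\}\cup\bigcup_{i\in[p]}(R_i^1\cup R_i^3).
\]
Two vertices that are consecutive on a path $L_i^r$ are joined by the arc of that path. Any other two vertices in the same part are joined by the forward arc.

\medskip
\emph{Cross arcs.} There are exactly three kinds of cross arcs:
\begin{itemize}
\item the {\bf switch arcs} $a_x^rb_x^{r+1}$, for $x\in V(G)$ and $r\in\{0,1,2\}$;
\item the {\bf test arcs} $b_x^0a_x^3$, for $x\in V(G)$;
\item the {\bf edge arcs} $w_{x,e}^1w_{y,e}^2$, for each edge $e=xy$ of $G$ with $x\in V_i$, $y\in V_j$ and $i<j$.
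\end{itemize}

\emph{Terminal pairs.} There are $k=4p+m$ pairs:
\begin{align}
&(a_{f_i}^r,\,b_{\ell_i}^{r+1}) &&\text{for } i\in[p] \text{ and } r\in\{0,1,2\},\label{eq:P}\\
&(b_{\ell_i}^0,\,a_{f_i}^3) &&\text{for } i\in[p],\label{eq:Q}\\
&(\sigma_j,\tau_j) &&\text{for } j\in[m].\label{eq:S}
\end{align}

The $2k$ terminals are distinct, and both $W_0$ and $W_1$ induce tournaments. Every cross arc is forward, and no vertex is incident with two cross arcs. The backward arcs are precisely the arcs of the paths $L_i^r$, so the ordering is thin. Moreover,
\begin{equation}\label{eq:noreturn}
\text{no path of $D$ goes from a row to an earlier row.}
\end{equation}

\begin{lemma}\label{lem:complete}
If the instance has a solution, then $D$ has a linkage for the pairs \eqref{eq:P}--\eqref{eq:S}.
\end{lemma}

\begin{proof}
Let $x_1,\ldots,x_p$ be a solution. Fix $i$ and put $x=x_i$. For the pairs \eqref{eq:P} use the paths
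\[
P_i^r=L_i^r[a_{f_i}^r,a_x^r]\circ a_x^rb_x^{r+1}\circ L_i^{r+1}[b_x^{r+1},b_{\ell_i}^{r+1}].
\]
For the pair \eqref{eq:Q} use $Q_i=b_{\ell_i}^0\,b_x^0\,a_x^3\,a_{f_i}^3$, omitting the first arc if $x=\ell_i$ and the last arc if $x=f_i$. These two arcs, when needed, are forward arcs of $D$, because no two $a$-vertices and no two $b$-vertices are consecutive on a path $L_i^r$. The following table shows which of the four paths uses vertices in each portion of each row. In particular, they are disjoint.

\begin{center}
\begin{tabular}{cccc}
\toprule
Row & $L_i^r[a_{f_i}^r,a_x^r]$ & the vertices $w_{x,e}^r$ & $L_i^r[b_x^r,b_{\ell_i}^r]$\\
\midrule
$R_i^0$ & $P_i^0$ & none & $Q_i$\\
$R_i^1$ & $P_i^1$ & none & $P_i^0$\\
$R_i^2$ & $P_i^2$ & none & $P_i^1$\\
$R_i^3$ & $Q_i$ & none & $P_i^2$\\
\bottomrule
\end{tabular}
\end{center}

Let $e_1,\ldots,e_m$ be the edges of $G$ spanned by the solution. If $e_j=x_ix_{i'}$ with $i<i'$, use the path $\sigma_j\,w_{x_i,e_j}^1\,w_{x_{i'},e_j}^2\,\tau_j$ for the pair $(\sigma_j,\tau_j)$. These $m$ paths are pairwise disjoint, and by the table they avoid all paths chosen before.
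\end{proof}

We prove the converse under a slightly weaker hypothesis than disjointness, since we need this form in Section~\ref{sec:congestion}.

\begin{lemma}\label{lem:sound}
Suppose that $D$ has a path for each of the pairs \eqref{eq:P}--\eqref{eq:S}, and that no vertex of a row lies on two of these $k$ paths. Then the instance has a solution.
\end{lemma}

\begin{proof}
Denote the paths for \eqref{eq:P}, \eqref{eq:Q} and \eqref{eq:S} by $P_i^r$, $Q_i$ and $S_j$, respectively.

By \eqref{eq:noreturn}, the path $P_i^r$ lies in $R_i^r\cup R_i^{r+1}$. The only arcs from $R_i^r$ to $R_i^{r+1}$ are switch arcs. Hence there is a vertex $x(i,r)\in V_i$ such that $P_i^r$ uses the arc $a_{x(i,r)}^rb_{x(i,r)}^{r+1}$. Applying Lemma~\ref{lem:thin} to the subpaths before and after this arc gives
\begin{equation}\label{eq:cover}
V\bigl(L_i^r[a_{f_i}^r,a_{x(i,r)}^r]\bigr)\cup V\bigl(L_i^{r+1}[b_{x(i,r)}^{r+1},b_{\ell_i}^{r+1}]\bigr)\subseteq V(P_i^r).
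\end{equation}

\begin{claim}\label{cl:switch}
None of the paths $Q_i$ and $S_j$ uses a switch arc.
\end{claim}

\begin{proof}
Consider a switch arc $a_y^rb_y^{r+1}$ with $y\in V_i$. By \eqref{eq:cover}, its tail lies on $P_i^r$ if $y\leq x(i,r)$, and its head lies on $P_i^r$ if $y\geq x(i,r)$. In either case no other path can use it.
\end{proof}

\begin{claim}\label{cl:equal}
For every $i\in[p]$ we have $x(i,0)=x(i,1)=x(i,2)$.
\end{claim}

\begin{proof}
Let $r\in\{1,2\}$. The vertex $b_{x(i,r-1)}^r$ lies on $P_i^{r-1}$. If $x(i,r)>x(i,r-1)$, then by \eqref{eq:cover} it also lies on $P_i^r$, which is impossible. Therefore
\[
x(i,2)\leq x(i,1)\leq x(i,0).
\]

The path $Q_i$ starts in $W_0$ and ends in $W_1$, so it uses a cross arc. By Claim~\ref{cl:switch} this is not a switch arc. By \eqref{eq:noreturn}, $Q_i$ lies in $R_i^0\cup R_i^1\cup R_i^2\cup R_i^3$, and no edge arc has both ends in this set. Thus $Q_i$ uses a test arc $b_y^0a_y^3$ with $y\in V_i$. Since $b_y^0$ is not on $P_i^0$, \eqref{eq:cover} gives $y\geq x(i,0)$. Since $a_y^3$ is not on $P_i^2$, it gives $y\leq x(i,2)$. Hence $x(i,0)\leq x(i,2)$, and the claim follows.
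\end{proof}

Let $x_i$ be the common value in Claim~\ref{cl:equal}. By \eqref{eq:cover}, the paths $P_i^0,P_i^1,P_i^2$ cover every vertex of $R_i^1\cup R_i^2$ except possibly the vertices $w_{x_i,e}^1$ and $w_{x_i,e}^2$.

Each path $S_j$ starts in $W_1$ and ends in $W_0$, so it uses an arc from $W_1$ to $W_0$. Test arcs go from $W_0$ to $W_1$, and switch arcs are excluded by Claim~\ref{cl:switch}. Hence $S_j$ uses an edge arc $w_{x,e}^1w_{y,e}^2$. Neither end of this arc lies on a path $P_i^r$, so both $x$ and $y$ belong to $\{x_1,\ldots,x_p\}$. Different paths $S_j$ use different edge arcs, and different edge arcs come from different edges of $G$. Thus $\{x_1,\ldots,x_p\}$ spans $m$ edges of $G$ and is a solution.
\end{proof}

We can now prove the main theorem, which we restate.

\ThmMain*

\begin{proof}
The digraph $D$ has $8|V(G)|+8|E(G)|+2m$ vertices and can be constructed in polynomial time. It is a union of two tournaments, its cross arcs form a matching, and it has a thin ordering. By Lemmas \ref{lem:complete} and \ref{lem:sound}, it has a linkage for its terminal pairs if and only if the given instance has a solution. Since $m\leq k=4p+m\leq 9m$, both lower bounds follow from Theorem~\ref{thm:marx}.
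\end{proof}

\section{Linkages with congestion in unions of two tournaments}\label{sec:congestion}

To allow congestion $c$, we force $c-1$ additional paths through every vertex of every row.

\ThmCongestion*

\begin{proof}
Let $D$ be the digraph of Section~\ref{sec:main}, and write $k_0=4p+m$ for its number of terminal pairs. Put $q=4p$ and rename the rows $R_1,\ldots,R_q$ in the order in which they appear. Let $u_j$ and $v_j$ be the initial and terminal vertices of the path $L_i^r$ that spans $R_j$. In the ordering of $D$, the row $R_j$ begins with $v_j$ and ends with $u_j$.

For each $j\in[q-1]$, insert two new vertices $z_j',z_j$, in this order, between $R_j$ and $R_{j+1}$. Put them into $W_0$ and add the arcs of the path
\[
v_{j+1}\,z_j\,z_j'\,u_j.
\]
Join all remaining nonadjacent pairs in $W_0$ by forward arcs. The resulting digraph $D'$ is a union of two tournaments, and deleting the new vertices gives $D$. The extended ordering is thin. Its backward arcs form a $(u_q,v_1)$-path $Z$ through all vertices of the rows and all new vertices.

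Given $c\geq1$, take the following list of pairs:
\begin{itemize}
\item the $k_0$ original pairs;
\item the pairs $(z_j,z_j')$ for $j\in[q-1]$;
\item $c-1$ copies of $(u_q,v_1)$.
\end{itemize}
The length of the list is $k=k_0+q+c-2$.

Suppose that the instance of Partitioned Subgraph Isomorphism has a solution. Use the linkage from Lemma~\ref{lem:complete}, the arcs $z_jz_j'$ and $c-1$ copies of $Z$. No vertex lies on more than $c$ of these paths.

Conversely, suppose that $D'$ has the required paths. By Lemma~\ref{lem:thin}, each of the $c-1$ paths from $u_q$ to $v_1$ contains all of $V(Z)$. Every new vertex also lies on the path for the pair $(z_j,z_j')$ containing it. Hence the paths for the original pairs avoid the new vertices, and so they are paths of $D$. Furthermore, no vertex of a row lies on two of them. Lemma~\ref{lem:sound} now gives a solution.

If $c$ is fixed, then $m\leq k=O(m)$. If instead $\varepsilon>0$ is fixed, choose $c=\lceil(k_0+q)/\varepsilon\rceil$. Again $m\leq k=O(m)$, and $k-c<k_0+q\leq\varepsilon c\leq\varepsilon k$. In both cases Theorem~\ref{thm:marx} completes the proof.
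\end{proof}

\section{Subdivisions in unions of two tournaments}\label{sec:subdivision}

A {\bf subdivision} of a digraph $F$ is obtained by replacing its arcs by internally disjoint paths with the same ends and with new internal vertices. The original vertices are its {\bf branch vertices}. Their positions in the host digraph are not prescribed, so we attach a regular tournament to each terminal to mark its position.

We use the fact that a regular tournament on $2d+1$ vertices is $d$-arc-strong. Indeed, every set of $s$ vertices has equally many entering and leaving arcs. Thus it has $s(2d+1-s)/2\geq d$ of each kind whenever $1\leq s\leq 2d$.

\ThmSubdivision*

\begin{proof}
Let $D$ be the digraph of Section~\ref{sec:main}, with its thin ordering, and denote its terminal pairs by $(s_1,t_1),\ldots,(s_k,t_k)$. For $j\in[2k]$, let $C_j$ be a regular tournament on $n_j=4k+2j+3$ new vertices, and choose a vertex $c_j\in V(C_j)$. Each $C_j$ is $(2k+2)$-arc-strong, and $2n_1>n_{2k}$.

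We construct $D''$ by adding the tournaments $C_j$ to the part $W_0$ and ordering the vertices as
\[
C_{k+1},\ldots,C_{2k},\quad V(D),\quad C_1,\ldots,C_k.
\]
For each $j\in[k]$, add the arcs $c_js_j$ and $t_jc_{k+j}$. Join all remaining nonadjacent pairs in $W_0$ by forward arcs. Then $D''$ is a union of two tournaments.

Let $F$ consist of disjoint copies $F_1,\ldots,F_{2k}$ of $C_1,\ldots,C_{2k}$, together with an arc from the copy of $c_j$ to the copy of $c_{k+j}$ for each $j\in[k]$. Note that $|V(F)|=O(k^2)$. It suffices to show that $D''$ contains a subdivision of $F$ if and only if $D$ has a linkage for its terminal pairs.

A linkage in $D$, together with the tournaments $C_j$ and the arcs $c_js_j$ and $t_jc_{k+j}$, forms a subdivision of $F$. For the converse, fix a subdivision of $F$ in $D''$.

\begin{claim}\label{cl:pin}
For every $j\in[2k]$, the set of branch vertices of $F_j$ is $V(C_j)$.
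\end{claim}

\begin{proof}
Call each set $V(C_j)$, and each single vertex of $D$, a {\bf piece}. The pieces are intervals of the ordering. At most $2k+1$ backward arcs cross any boundary between consecutive pieces: at most one arc of $D$, and at most the $2k$ arcs $c_js_j$ and $t_jc_{k+j}$.

By Menger's theorem, any two branch vertices of $F_j$ are joined by $2k+2$ arc-disjoint paths in each direction. They therefore lie in the same piece. Since $F_j$ has more than one vertex, all its branch vertices lie in some $C_{\pi(j)}$. The inequality $2n_1>n_{2k}$ shows that $\pi$ is injective, so it is a permutation of $[2k]$. We have $n_j\leq n_{\pi(j)}$ for every $j$, and $n_1<\cdots<n_{2k}$. Hence $\pi$ is the identity, and the claim follows.
\end{proof}

For $j\in[k]$, consider the path that represents the arc from $F_j$ to $F_{k+j}$. By Claim~\ref{cl:pin}, it starts in $C_j$, ends in $C_{k+j}$ and has all its internal vertices in $D$. The only arc from $C_j$ to $V(D)\cup V(C_{k+j})$ is $c_js_j$. The only arc from $V(D)$ to $C_{k+j}$ is $t_jc_{k+j}$. Thus the interior of this path is an $(s_j,t_j)$-path of $D$. These $k$ interiors are disjoint, so they form the required linkage.
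\end{proof}

\section{Remarks and further open problems}\label{sec:remarks}

The algorithm of Johnson, Robertson, Seymour and Thomas \cite{JRST} solves the $k$-linkage problem in time $f(k)n^{O(k)}$ when the directed treewidth is bounded. It applies to the instances in Theorem~\ref{thm:main}, so under ETH their optimal exponent is determined up to a factor $O(\log k)$. This factor is inherited from Theorem~\ref{thm:marx}, and we have not been able to remove it.

\begin{problem}
Does ETH exclude an algorithm with running time $f(k)n^{o(k)}$ for the $k$-linkage problem in unions of two tournaments?
\end{problem}

Each part of our construction is obtained from a transitive tournament by reversing some arcs between consecutive vertices. These reversed arcs are what force the paths to fill the rows.

\begin{problem}
Is the $k$-linkage problem W[1]-hard for unions of two transitive tournaments?
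\end{problem}

Our proofs give no lower bound for a single tournament. They need consecutive rows to be joined only by the switch arcs, and a complete join in either direction would invalidate Lemma~\ref{lem:sound} or its proof. For the same reason the construction does not carry over to split digraphs, in which the vertex set is partitioned into a semicomplete digraph and an independent set.

\begin{problem}
What is the parameterized complexity of the $k$-linkage problem for split digraphs?
\end{problem}

\end{document}
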